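\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\d{\partial}
\def\z{\zeta}
\let\vp=\varphi
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Calabi's problem with circular symmetry]
{On complete Ricci-flat K\"ahler metrics on $\bC^2$ with circular symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete Ricci-flat K\"ahler metric on $\bC^2$ with circular symmetry is either flat or Taub-NUT. Nothing is assumed about its curvature, its volume growth or its shape at infinity. We also show that a circularly symmetric entire solution of the complex Monge-Amp\`ere equation on $\bC^2$ defines a complete metric exactly when it grows faster than $\log|z|$. This solves Calabi's classification problem in dimension two under circular symmetry, and it yields a Liouville theorem with optimal growth conditions.
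\end{abstract}

\maketitle

\section{Introduction}

A classical problem going back to Calabi is to describe the smooth plurisubharmonic solutions of the equation
\begin{equation}\label{int-001}
\det (u_{j\bar k})=1\quad\text{on }\bC^n
\end{equation}
whose Ricci-flat K\"ahler metric $g=\sum u_{j\bar k}\,dz^jd\bar z^k$ is complete. The entire convex solutions of the real equation are quadratic, by the theorem of J\"orgens, Calabi and Pogorelov, and Calabi asked whether $g$ has to be flat. LeBrun \cite{LeB91} observed that the Taub-NUT metrics are counterexamples on $\bC^2$. Their potentials are
\begin{equation}\label{int-002}
u_m=s_1+s_2+\frac m2\,(s_1^2+s_2^2),\qquad m>0,
\end{equation}
where $s_1,s_2\geq0$ are determined by
$$|z^1|^2=s_1e^{m(s_1-s_2)};\qquad |z^2|^2=s_2e^{m(s_2-s_1)}.$$
For $m=0$ the same formula gives the flat potential $u_0=|z|^2$. Many more examples have been found for $n\geq3$, see \cite{Li19}, \cite{Sze19} and \cite{CR21}. In dimension two, the problem becomes whether every complete Ricci-flat K\"ahler metric on $\bC^2$ is flat or Taub-NUT.

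The known results that we are aware of are of two kinds. The first kind uses a symmetry that makes the equation linear. Bielawski \cite{Bie99} treated circle actions that preserve the holomorphic volume form, and the toric case is contained in the works of Sena-Dias \cite{SD21} and Weber \cite{Web23}. The second kind controls the solution at infinity. This includes the Liouville theorems of Riebesehl-Schulz \cite{RS84} and Wang \cite{Wan13}, and Tian's theorem \cite{Tia06} that Euclidean volume growth forces flatness on $\bC^2$. The classification of gravitational instantons gives the following statement of this kind, see Section \ref{sub-gi}.

\begin{theorem}[\cite{SZ24}, \cite{Min11}, \cite{CC19}]\label{thm-int-001}
A complete hyperk\"ahler metric on $\bR^4$ with finite energy $\int|\Rm|^2$ is either flat or Taub-NUT.
\end{theorem}

In this paper we make no assumption at infinity. Instead we assume invariance under one group of rotations
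\begin{equation}\label{int-003}
z\mapsto (e^{i\lambda_1\theta}z^1,\cdots,e^{i\lambda_n\theta}z^n),\qquad\theta\in\bR,
\end{equation}
with positive weights $\lambda_j$. The case of equal weights is called \emph{circular symmetry}. These rotations do not preserve the holomorphic volume form. In dimension two they reduce equation \eqref{int-001} only to the Toda equation of Boyer and Finley \cite{BF82}, which is still nonlinear. Our main result is as follows.

\begin{theorem}[Theorem \ref{thm-mr-002}]\label{thm-int-002}
A complete Ricci-flat K\"ahler metric on $\bC^2$ that is invariant under the rotations \eqref{int-003} is either flat or Taub-NUT.
\end{theorem}

Completeness can in fact be replaced by a very weak growth condition.

\begin{theorem}[Theorem \ref{thm-mr-001}]\label{thm-int-003}
For a circularly symmetric solution $u$ of equation \eqref{int-001} on $\bC^2$, the following are equivalent:
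\begin{enumerate}
\item[(i)] the metric $g$ is complete;
\item[(ii)] $u(z)/\log|z|\to+\infty$ as $|z|\to\infty$;
\item[(iii)] $u=u(0)+u_m\circ\Phi$ for some $m\geq0$ and some linear map $\Phi$ with $|\det\Phi|=1$.
\end{enumerate}
\end{theorem}

There are other solutions with logarithmic growth on a complex line, see Example \ref{ex-eh}, so condition (ii) cannot be relaxed to a lower bound by a multiple of $\log|z|$. We also obtain a Liouville theorem, in which the rates $(\log|z|)^2$ and $|z|^4$ are optimal by Example \ref{ex-tn}.

\begin{cor}[Corollary \ref{cor-mr-001}]\label{cor-int-001}
A circularly symmetric solution $u$ on $\bC^2$ is a quadratic polynomial if $u/(\log|z|)^2\to+\infty$. The same holds if $u/\log|z|\to+\infty$ and $u=o(|z|^4)$.
\end{cor}

The proof is a study of the moment map $x=\sum\lambda_jz^ju_j$, and it has three steps. First we bound the gradient of $x$ by a multiple of $\sqrt x$ (Theorem \ref{thm-ge-001}). This estimate holds in every dimension and does not need completeness. Next we show in dimension two that completeness forces $x$ to be proper (Theorem \ref{thm-cm-001}). Here the tools are Kiselman's minimum principle and the Lelong numbers of the Legendre transforms of $u$. Finally, an integral formula for the curvature (Theorem \ref{thm-cf-001}) shows that the energy is finite, so that Theorem \ref{thm-int-001} applies.

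The symmetry is used in each step. We do not settle the problem for metrics without symmetry, and we do not treat rotations with a zero weight or with weights of opposite signs.

\section{Solutions with circular symmetry}

Let $n\geq2$. We fix positive weights $\lambda=(\lambda_1,\cdots,\lambda_n)$, normalized by $\sum\lambda_j=n$. A function is called \emph{invariant} if it is preserved by the rotations \eqref{int-003}.

\begin{defn}
The family $\cS_\lambda(\bC^n)$ consists of the smooth invariant plurisubharmonic solutions of equation \eqref{int-001} with $u(0)=0$.
\end{defn}

Fix $u\in\cS_\lambda(\bC^n)$. For real functions $F$ and $G$, we write
$$\Delta F:=u^{j\bar k}F_{j\bar k};\qquad \langle\d F,\d G\rangle:=\re\big(u^{j\bar k}F_jG_{\bar k}\big).$$
The volume form $dV$ of $g$ is the Lebesgue measure, and $\Delta$ is formally self-adjoint with respect to it.

\subsection{The moment map}
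Consider the holomorphic vector field
$$E:=\sum_j\lambda_jz^j\frac{\d}{\d z^j},$$
and denote its real flow by $z_t:=(e^{\lambda_1t/2}z^1,\cdots,e^{\lambda_nt/2}z^n)$. If $F$ is real and invariant, then so is $EF$, and $\frac{d}{dt}F(z_t)=EF(z_t)$. Put
\begin{equation}\label{cs-001}
x:=Eu;\qquad h:=Ex=u_{j\bar k}E^j\overline{E^k}.
\end{equation}
Then $h>0$ outside the origin, and $z_t\to0$ as $t\to-\infty$. Hence $x$ and $u$ are positive outside the origin, and they increase along the flow. Since $u(z_t)\geq t\,x(z)$ for $t\geq0$, the function $u$ is proper.

\begin{lemma}\label{lem-cs-001}
The following are equivalent: $x$ is proper; $x$ is unbounded on every flow line $\{z_t\}$ with $z\neq0$; $u/\log|z|\to+\infty$ as $|z|\to\infty$.
\end{lemma}
\begin{proof}
For $|z|=1$ and $t\geq0$, the quantities $t$ and $\log|z_t|$ are uniformly comparable. If $x$ is proper, then $u(z_t)/t\to\infty$ uniformly for $|z|=1$, which is the third condition. The third condition implies the second, because $u(z_t)=O(t)$ on a flow line where $x$ is bounded. Finally, suppose that $\{x\leq R\}$ is unbounded. Then the compact sets $\{|z|=1:\ x(z_t)\leq R\}$ are non-empty and decrease with $t$. A point in their intersection gives a flow line on which $x\leq R$.
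\end{proof}

Differentiating $x=Eu$ gives $x_{\bar k}=u_{j\bar k}E^j$. Thus $E$ is the $(1,0)$-gradient of $x$, and we have
\begin{equation}\label{cs-002}
\langle\d x,\d F\rangle=EF;\qquad |\d x|^2=h,
\end{equation}
for every real invariant $F$. In the tensor computations below, subscripts denote covariant derivatives in a unitary frame. We regard $\d F=(F_j)$ as a column vector, and write $A$ for the Hermitian matrix $(x_{j\bar k})$.

\begin{lemma}\label{lem-cs-002}
We have
\begin{equation}\label{cs-003}
\Delta u=\Delta x=n;\qquad \d h=A\,\d x;\qquad \Delta h=\tr A^2.
\end{equation}
\end{lemma}
\begin{proof}
The equality $\Delta u=n$ is clear. The function $\Delta x$ is the divergence of $E$ with respect to $dV$, which is $\sum\lambda_j=n$. Since $E$ is holomorphic, we have $x_{jk}=0$. Differentiating $h=\sum x_kx_{\bar k}$ then gives $h_j=\sum x_{j\bar k}x_k$. Differentiating once more, we get
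$$\Delta h=\sum x_{j\bar k}x_{k\bar j}+\sum x_{j\bar k\bar j}x_k.$$
The last sum vanishes, because $\sum_jx_{j\bar k\bar j}=(\Delta x)_{\bar k}=0$.
\end{proof}

\begin{lemma}\label{lem-cs-003}
A real invariant pluriharmonic function $F$ on $\bC^n$ is constant.
\end{lemma}
\begin{proof}
The function $EF$ is holomorphic and real, and it vanishes at the origin. Hence $EF=0$, and $F(z)=\lim_{t\to-\infty}F(z_t)=F(0)$.
\end{proof}

\subsection{Examples}
Both of the following examples depend only on $|z^1|$ and $|z^2|$, so they are invariant for all weights.

\begin{example}\label{ex-tn}
The functions $u_m$ in equation \eqref{int-002} belong to $\cS_\lambda(\bC^2)$, and their metrics $g_m$ are complete, see \cite{LeB91}. For $m>0$ we have
\begin{align*}
u_m&=|z|^2+\frac m4|z|^4&&\text{on the line }z^1=z^2;\\
u_m&\sim\frac 2m(\log|z|)^2&&\text{at infinity on the line }z^2=0.
\end{align*}
Since $u_m(z)=m^{-1}u_1(\sqrt m\,z)$, the metrics $g_m$ represent all positive multiples of $g_1$.
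\end{example}

\begin{example}\label{ex-eh}
Put $q:=\big(1+|z^2|^2(1+|z^1|^2)^2\big)^{1/2}$. The function
$$u=2q-2\log(1+q)+2\log(1+|z^1|^2)$$
solves equation \eqref{int-001}. It is the potential of the Eguchi-Hanson metric in an affine chart of $T^*\bC\mathbb P^1$. It grows logarithmically on the line $z^2=0$, and its metric on $\bC^2$ is incomplete.
\end{example}

\section{The gradient estimate}

The estimate in this section resembles those of Cheng-Yau \cite{CY75} and Modica \cite{Mod85}. The metric may be incomplete, so we cannot cut off with its distance function. We build the cutoff from the solution instead, as in Pogorelov's estimate \cite{Pog72}.

\begin{theorem}\label{thm-ge-001}
For a function $u\in\cS_\lambda(\bC^n)$, we have $h\leq nx$ on $\bC^n$.
\end{theorem}
\begin{proof}
Fix $\kappa>0$, and put
$$p:=\frac{h}{x+\kappa};\qquad \eta:=R-x-u;\qquad \beta:=2(n-1),$$
where $R>0$. It is enough to prove $\sup p\leq n$.

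\textbf{Step 1.} The set $\{\eta\geq0\}$ is compact, because $u$ is proper. The function $p\eta^\beta$ attains a positive maximum on it at some point $z_R$, where $h>0$ and $\eta>0$. At this point, choose a unitary frame whose first vector is $E/\sqrt h$, so that $\d x=(\sqrt h,0,\cdots,0)$. Write
$$a:=x_{1\bar1};\qquad b^2:=\sum_{k\geq2}|x_{k\bar1}|^2;\qquad \delta:=-E\log\eta=\frac{h+x}{\eta}.$$
By Lemma \ref{lem-cs-002}, we have $(\log h)_k=x_{k\bar1}/\sqrt h$. The vanishing of $\d\log(p\eta^\beta)$ therefore reads
\begin{equation}\label{ge-001}
a=p+\beta\delta;\qquad \sqrt h\,(\log\eta)_k=-x_{k\bar1}/\beta\quad\text{for }k\geq2.
\end{equation}
The lower right $(n-1)\times(n-1)$ block of $A$ has trace $n-a$. Using equations \eqref{cs-003} and \eqref{ge-001}, we obtain
\begin{align*}
h\,\Delta\log h&=\tr A^2-a^2-b^2\geq b^2+\frac{(a-n)^2}{n-1};\\
-h\,\Delta\log(x+\kappa)&=p^2-np;\\
\beta h\,\Delta\log\eta&=-\frac{2n\beta h}{\eta}-\beta\delta^2-\frac{b^2}{\beta}\geq-2n\beta\delta-\beta\delta^2-b^2.
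\end{align*}
The sum of the left hand sides is non-positive at $z_R$. If $p(z_R)\geq n$, then $a-n\geq\beta\delta$, and so $(a-n)^2/(n-1)\geq2\beta\delta^2$. In this case we conclude
\begin{equation}\label{ge-002}
p(p-n)\leq\beta\delta(2n-\delta)\quad\text{at }z_R.
\end{equation}

\textbf{Step 2.} The right hand side of equation \eqref{ge-002} is at most $\beta n^2$. Hence $p(z_R)$ is always bounded by a constant $C_n$, and $p\eta^\beta\leq C_nR^\beta$ on $\{\eta\geq0\}$. Letting $R\to\infty$ at a fixed point, we see that $\bar p:=\sup p$ is finite.

\textbf{Step 3.} The maximum of $p\,(\eta/R)^\beta$ on $\{\eta\geq0\}$ tends to $\bar p$ as $R\to\infty$. Therefore $p(z_R)\to\bar p$ and $\eta(z_R)/R\to1$. The second limit gives $x(z_R)/R\to0$, and hence
$$\delta\leq\frac{\bar p\,(x+\kappa)+x}{\eta}\longrightarrow0\quad\text{at }z_R.$$
If $\bar p>n$, this contradicts equation \eqref{ge-002} for large $R$.
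\end{proof}

The constant is sharp for $n=2$. Indeed, for $u_m$ with $m>0$ and equal weights, the ratio $h/x$ tends to $2$ along the line $z^1=z^2$.

\begin{cor}\label{cor-ge-001}
Let $u\in\cS_\lambda(\bC^n)$.
\begin{enumerate}
\item[(i)] For every compact set $K$, there is a constant $C$ such that $u(z_t)\leq Ce^{nt}$ for $z\in K$ and $t\geq0$. In particular, a circularly symmetric solution is $O(|z|^{2n})$ at infinity.
\item[(ii)] If $x$ is proper, then $g$ is complete.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm-ge-001}, the function $e^{-nt}x(z_t)$ is non-increasing, and (i) follows by integration. The same theorem shows that $\sqrt{1+x}$ has bounded gradient. If this function is proper, then every divergent path has infinite length.
\end{proof}

\section{Complete metrics}

From now on we take $n=2$. This section proves the converse of Corollary \ref{cor-ge-001} (ii).

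\subsection{The radial coordinate}\label{sub-rc}
Fix a point $z_*\neq0$. After exchanging the coordinates if necessary, we assume $z^1_*\neq0$. Define
$$\Pi(\tau,\z):=\Big(e^{\lambda_1\tau}z_*^1,\ e^{\lambda_2\tau}\Big(z_*^2+\frac{\z}{\lambda_1z_*^1}\Big)\Big),\qquad(\tau,\z)\in\bC^2.$$
This map sends $\d/\d\tau$ to $E$, and it pulls $dz^1\wedge dz^2$ back to $e^{2\tau}d\tau\wedge d\z$. The flow line of $z_*$ lies over $\z=0$. By invariance, we can write $u\circ\Pi=v(t,\z)$ with $t:=\tau+\bar\tau$. Then we have
\begin{equation}\label{cm-001}
v_t=x;\qquad v_{tt}=h;\qquad v_{tt}v_{\z\bar\z}-|v_{t\z}|^2=e^{2t},
\end{equation}
where the subscripts of $v$ are partial derivatives. Completing the square gives
\begin{equation}\label{cm-002}
\Pi^*g=v_{tt}\Big|d\tau+\frac{v_{t\z}}{v_{tt}}\,d\z\Big|^2+\frac{e^{2t}}{v_{tt}}\,|d\z|^2.
\end{equation}

The equation prevents $v$ from being too small near a flow line.

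\begin{lemma}\label{lem-cm-001}
There is no constant $C$ such that
\begin{equation}\label{cm-003}
v(t,\z)\leq C\big(1+t+|\z|^2e^{2t}\big)\quad\text{for all }t\geq0,\ |\z|\leq1.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that such a constant exists. Put $w:=\z e^{2\tau}$, and regard $v$ as a function $U\geq 0$ of $(\tau,w)$. Since $d\tau\wedge dw=e^{2\tau}d\tau\wedge d\z$, the complex hessian of $U$ has determinant $1$. For $L\geq1$, consider the closed bidisc
$$D_L:=\{|\tau-2L|\leq L,\ |w|^2\leq L\}.$$
On $D_L$ we have $2L\leq t\leq6L$ and $|\z|\leq1$, and hence $U\leq C(1+7L)$. The function
$$Q:=\frac12\big(L^{-1/2}|\tau-2L|^2+L^{1/2}|w|^2\big)$$
vanishes at the center, and it is at least $L^{3/2}/2$ on $\d D_L$. For large $L$, the maximum of $U-Q$ on $D_L$ is therefore attained at an interior point. There the complex hessian of $U$ is bounded above by that of $Q$, whose determinant is $1/4$. This is a contradiction.
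\end{proof}

\subsection{The Legendre transforms}
For $r>0$, we define
$$\vp_r(\z):=\inf_{t\in\bR}\{v(t,\z)-rt\};\qquad \Omega_r:=\Big\{\z\in\bC:\ \sup_tv_t(t,\z)>r\Big\}.$$
The sets $\Omega_r$ are open, and they decrease with $r$. For $\z\in\Omega_r$, the equation $v_t(t,\z)=r$ has a unique solution $t=T_r(\z)$. It is smooth in $(r,\z)$, and it realizes the infimum. Hence we have on $\Omega_r$
\begin{equation}\label{cm-004}
\d_rT_r=\frac1{v_{tt}(T_r,\z)}>0;\qquad \d_r\vp_r=-T_r.
\end{equation}

Kiselman's minimum principle \cite{Kis78} says that if a plurisubharmonic function of $(\tau,\z)\in\bC^2$ is independent of $\im\tau$, then its infimum over $\tau$ is subharmonic or identically $-\infty$. No set $\Omega_r$ is empty, since otherwise $v(t,\z)\leq v(0,\z)+rt$ for $t\geq0$, against Lemma \ref{lem-cm-001}. So every $\vp_r$ is subharmonic on $\bC$. The complement of $\Omega_r$ is polar, because $\vp_{r+1}=-\infty$ there.

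Denote by $\nu(r)\geq0$ the Lelong number of $\vp_r$ at $\z=0$, normalized so that $\log|\z|^2$ has Lelong number $1$. The maximum principle gives
\begin{equation}\label{cm-005}
\vp_r(\z)\leq\nu(r)\log|\z|^2+\max_{|\z'|\leq1}\vp_r(\z')\quad\text{for }0<|\z|\leq1.
\end{equation}
Completeness enters only through the next lemma.

\begin{lemma}\label{lem-cm-002}
Assume that $g$ is complete, and that $v_t(t,0)\leq R_0$ for all $t$. Then we have
$$\nu(r+1)-\nu(r)\geq\frac12\quad\text{for all }r>R_0.$$
\end{lemma}
\begin{proof}
A polar set has Hausdorff dimension zero. Hence, for almost all $\theta$, the segment $\gamma(\rho):=\rho e^{i\theta}$, $0<\rho\leq1$, lies in $\Omega_{r+1}$. Fix such a segment and a level $s\in(R_0,r)$. Differentiating $v_t(T_s(\gamma),\gamma)=s$ gives
$$v_{tt}\frac{d}{d\rho}T_s(\gamma)+2\re(v_{t\z}\gamma')=0.$$
We can therefore choose $\tau(\rho)$ with $\tau+\bar\tau=T_s(\gamma)$ and $v_{tt}\tau'+v_{t\z}\gamma'=0$. By equations \eqref{cm-002} and \eqref{cm-004}, the path $\Pi(\tau,\gamma)$ has speed $(e^{2T_s}\d_sT_s)^{1/2}$.

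Since $v_t(t,0)<s$ for every $t$, we have $T_s(\gamma(\rho))\to+\infty$ as $\rho\to0$. The path thus leaves every compact subset of $\bC^2$, and completeness gives
$$\int_0^{\rho_0}(e^{2T_s}\d_sT_s)^{1/2}\,d\rho=+\infty\quad\text{for all }\rho_0\in(0,1].$$
On the other hand, the Cauchy-Schwarz inequality gives at each point of the segment
$$\int_{R_0}^r(e^{2T_s}\d_sT_s)^{1/2}\,ds\leq\sqrt{r/2}\;e^{T_r}.$$
By Tonelli's theorem, $\int_0^{\rho_0}e^{T_r}d\rho=+\infty$ for almost all $\theta$. In other words, $e^{T_r}/|\z|$ is not integrable on any neighborhood of $\z=0$.

Now put $\alpha:=\nu(r+1)-\nu(r)$. We can write $\vp_{r+1}=\nu(r+1)\log|\z|^2+\tilde\vp$, where $\tilde\vp$ is subharmonic with zero Lelong number at the origin. By equation \eqref{cm-004}, we have on $\Omega_{r+1}$
$$T_r\leq\int_r^{r+1}T_s\,ds=\vp_r-\vp_{r+1}.$$
Together with equation \eqref{cm-005}, this gives
\begin{equation}\label{cm-006}
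e^{T_r}/|\z|\leq C\,|\z|^{-1-2\alpha}e^{-\tilde\vp}
\end{equation}
almost everywhere on the unit disc. For each finite $q$, the function $e^{-\tilde\vp}$ is in $L^q$ near the origin, since its Lelong number vanishes \cite{Sko72}. If $\alpha<1/2$, then H\"older's inequality makes the right hand side of equation \eqref{cm-006} integrable near the origin, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm-cm-001}
If the metric of a function $u\in\cS_\lambda(\bC^2)$ is complete, then $x$ is proper.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{lem-cs-001}, we have $x\leq R_0$ on the flow line of some point $z_*\neq0$, and we use the coordinates of Section \ref{sub-rc} for this point. Put $R_1:=R_0+1$. Iterating Lemma \ref{lem-cm-002}, we get
\begin{equation}\label{cm-007}
\nu(r)\geq\frac{r-R_1}2\quad\text{for all }r\geq R_1.
\end{equation}
By Corollary \ref{cor-ge-001}, we have $v\leq C_0e^{2t}$ for $t\geq0$ and $|\z|\leq1$. Taking $t=\frac12\log r$ in the definition of $\vp_r$ gives $\vp_r\leq C_0r-\frac r2\log r$ on the closed unit disc, for $r\geq1$. Equations \eqref{cm-005} and \eqref{cm-007} then imply
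\begin{equation}\label{cm-008}
\vp_r(\z)\leq C_0r-\frac r2\log r+\frac{r-R_1}2\log|\z|^2,
\end{equation}
for $r\geq R_1$ and $0<|\z|\leq1$.

Fix $t\geq0$ and $|\z|\leq1$, and take $r:=v_t(t,\z)$. If $r\leq R_1$, then $v(t,\z)\leq C_0+R_1t$ by convexity. If $r>R_1$, then $\z\neq0$ and $v(t,\z)=\vp_r(\z)+rt$. With $N:=\max\{1,|\z|^2e^{2t}\}$, equation \eqref{cm-008} gives
\begin{align*}
v(t,\z)&\leq C_0r-\frac r2\log r+\frac{r-R_1}2\log\big(|\z|^2e^{2t}\big)+R_1t\\
&\leq\frac r2\log\frac{e^{2C_0}N}{r}+R_1t\ \leq\ \frac12e^{2C_0}N+R_1t.
\end{align*}
Thus the bound \eqref{cm-003} holds in both cases, and this contradicts Lemma \ref{lem-cm-001}.
\end{proof}

\section{The curvature formula}

On a Ricci-flat K\"ahler surface, $|\Rm|^2dV$ is a multiple of the second Chern form. As in Bott's residue formula \cite{Bot67}, it becomes exact away from the zeros of a holomorphic vector field. We need an explicit version of this fact, in which the negative powers of $h$ cancel when it is tested against functions of $x$.

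\subsection{Computations}
Put
$$\psi:=A-I;\qquad f:=\frac12\tr\psi^2;\qquad |\Rm|^2:=\sum|R_{j\bar kl\bar m}|^2.$$
The matrix $\psi$ is trace-free. Any two trace-free Hermitian $2\times2$ matrices satisfy
\begin{equation}\label{cf-001}
\sigma\sigma'+\sigma'\sigma=\tr(\sigma\sigma')\,I.
\end{equation}
Hence $\psi^2=fI$, and $A^2=(f-1)I+2A$. Lemma \ref{lem-cs-002} now gives
\begin{equation}\label{cf-002}
\Delta h=2+2f;\qquad |\d h|^2=(f-1)h+2Eh.
\end{equation}

\begin{lemma}\label{lem-cf-001}
For a function $u\in\cS_\lambda(\bC^2)$, we have outside the origin
\begin{equation}\label{cf-003}
\Delta f=\frac h2|\Rm|^2+\frac2h\langle\d h,\d f\rangle-\frac2hEf.
\end{equation}
\end{lemma}
\begin{proof}
Since $x_{jl}=0$, the Ricci identity reads
\begin{equation}\label{cf-004}
x_{j\bar kl}=-\sum_mR_{j\bar kl\bar m}\,x_m.
\end{equation}
Define $(\cR\sigma)_{j\bar k}:=\sum R_{j\bar kl\bar m}\sigma_{m\bar l}$. This operator is symmetric on Hermitian matrices for the inner product $\tr(\sigma\sigma')$. Ricci-flatness means that $\cR I=0$, so the image of $\cR$ is trace-free. Choosing an orthonormal basis $\sigma^1,\sigma^2,\sigma^3$ of trace-free eigenvectors, we can write
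$$R_{j\bar kl\bar m}=\sum_\alpha\mu_\alpha\,\sigma^\alpha_{j\bar k}\,\sigma^\alpha_{l\bar m}.$$
We have $(\sigma^\alpha)^2=I/2$ by equation \eqref{cf-001}. It follows from equation \eqref{cf-004} that
$$\sum|x_{j\bar kl}|^2=\sum_\alpha\mu_\alpha^2\,|\sigma^\alpha\d x|^2=\frac h2|\Rm|^2.$$
The second Bianchi identity and Ricci-flatness give $\sum_l\nabla_{\bar l}R_{j\bar kl\bar m}=0$. Differentiating equation \eqref{cf-004}, we then find $\sum_lx_{j\bar kl\bar l}=-(\cR\psi)_{j\bar k}$. Since $f_l=\sum x_{j\bar kl}\psi_{k\bar j}$, we obtain
\begin{equation}\label{cf-005}
\d f=-(\cR\psi)\,\d x;\qquad \Delta f=\frac h2|\Rm|^2-\tr(\psi\,\cR\psi).
\end{equation}
Finally, $\d(h-x)=\psi\,\d x$, and equation \eqref{cf-001} yields
$$\langle\d(h-x),\d f\rangle=-\frac h2\tr(\psi\,\cR\psi).$$
Substituting this into equation \eqref{cf-005} proves the lemma.
\end{proof}

\begin{lemma}\label{lem-cf-002}
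For a function $u\in\cS_\lambda(\bC^2)$, we have outside the origin
\begin{align}
\Delta\Big(\frac1h\Big)+2(E+2)\Big(\frac1{h^2}\Big)&=0;\label{cf-006}\\
\Delta\Big(\frac fh\Big)+2(E+2)\Big(\frac f{h^2}\Big)&=\frac12|\Rm|^2.\label{cf-007}
\end{align}
\end{lemma}
\begin{proof}
By equation \eqref{cf-002}, we compute
$$\Delta\Big(\frac1h\Big)=-\frac{\Delta h}{h^2}+\frac{2|\d h|^2}{h^3}=-\frac4{h^2}+\frac{4Eh}{h^3},$$
which is the first identity. Combining it with Lemma \ref{lem-cf-001}, we get
\begin{align*}
\Delta\Big(\frac fh\Big)&=\frac{\Delta f}h-\frac2{h^2}\langle\d h,\d f\rangle+f\Delta\Big(\frac1h\Big)\\
&=\frac12|\Rm|^2-\frac2{h^2}Ef-2f\,(E+2)\Big(\frac1{h^2}\Big),
\end{align*}
which is the second.
\end{proof}

\subsection{The energy}
We now integrate these identities. The first formula below is a case of the Duistermaat-Heckman theorem \cite{DH82}.

\begin{theorem}\label{thm-cf-001}
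Let $u\in\cS_\lambda(\bC^2)$, and assume that $x$ is proper. For every $\chi\in C_c^\infty(0,\infty)$, we have
\begin{align}
\int_{\bC^2}\chi''(x)\,dV&=0;\label{cf-008}\\
\int_{\bC^2}\chi''(x)\,f\,dV&=\frac12\int_{\bC^2}\chi(x)\,|\Rm|^2\,dV.\label{cf-009}
\end{align}
\end{theorem}
\begin{proof}
The function $\chi(x)$ has compact support in $\bC^2\setminus\{0\}$, and it satisfies
$$\Delta\chi(x)=h\chi''(x)+2\chi'(x);\qquad E\chi(x)=h\chi'(x).$$
Since $E$ has divergence $2$, the transpose of $E+2$ is $-E$. For any smooth real function $F$, integration by parts therefore gives
\begin{align*}
&\int\chi(x)\Big\{\Delta\Big(\frac Fh\Big)+2(E+2)\Big(\frac F{h^2}\Big)\Big\}\,dV\\
&\qquad=\int\Big\{\frac Fh\,(h\chi''+2\chi')-\frac{2F}{h}\chi'\Big\}\,dV=\int F\chi''(x)\,dV.
\end{align*}
Take $F=1$ and $F=f$, and apply Lemma \ref{lem-cf-002}.
\end{proof}

\begin{prop}\label{prop-cf-001}
If $u\in\cS_\lambda(\bC^2)$ and $x$ is proper, then $\int_{\bC^2}|\Rm|^2dV$ is finite.
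\end{prop}
\begin{proof}
By equation \eqref{cf-008}, the push forward of $dV$ under $x$ has an affine density on $(0,\infty)$. Hence we have
\begin{equation}\label{cf-010}
\mathrm{Vol}\{x\leq R\}\leq CR^2\quad\text{for }R\geq1.
\end{equation}
Fix a smooth non-increasing function $\vartheta$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $R>2$, apply equation \eqref{cf-009} to $\chi(r):=\vartheta(r/R)-\vartheta(r)$. With $k(r):=R^{-2}\vartheta''(r/R)$, it gives
\begin{equation}\label{cf-011}
\frac12\int_{\{2\leq x\leq R\}}|\Rm|^2\,dV\leq\int k(x)f\,dV-\int\vartheta''(x)f\,dV.
\end{equation}
The last integral is finite and independent of $R$. Since $f=\frac12\Delta h-1$, another integration by parts yields
$$\int k(x)f\,dV=\int\Big\{\frac12h^2k''(x)+hk'(x)-k(x)\Big\}\,dV.$$
The integrand on the right is supported in $\{R\leq x\leq2R\}$, where $h\leq4R$ by Theorem \ref{thm-ge-001}. It is therefore bounded by a constant multiple of $R^{-2}$. By equation \eqref{cf-010}, the right hand side of equation \eqref{cf-011} stays bounded as $R\to\infty$. The set $\{x\leq2\}$ is compact, and the proposition follows.
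\end{proof}

\section{The main results}

\subsection{Gravitational instantons}\label{sub-gi}
We first explain how Theorem \ref{thm-int-001} follows from the cited works. Sun and Zhang \cite{SZ24} proved that a complete, non-compact and non-flat hyperk\"ahler four-manifold with finite energy has one end, which is asymptotic to a model of type ALE, ALF, ALG, ALH, ALG$^*$ or ALH$^*$. The end is diffeomorphic to $(0,\infty)\times Y$, where $Y$ is
\begin{itemize}
\item a quotient $S^3/\Gamma$ in the ALE case;
\item a circle bundle over $S^2$ (cyclic type) or over $\bR\mathbb P^2$ (dihedral type) in the ALF case;
\item a closed flat or infranil three-manifold in the other cases.
\end{itemize}
Since $\bR^4$ is simply connected at infinity, $Y$ is simply connected in our situation. In the ALE case $\Gamma$ is then trivial, and the Bishop-Gromov theorem makes the metric flat. The only other possibility is the cyclic ALF case. By Minerbe \cite{Min11}, see also Chen-Chen \cite{CC19}, a non-flat instanton of this type is a multi-Taub-NUT space. Its second Betti number is one less than its number of centers, so on $\bR^4$ it is the Taub-NUT metric.

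We also use some standard facts about $g_m$ for $m>0$. Its holonomy group is $SU(2)$. The identity component of its isometry group is $U(2)$, and it acts transitively on the two-sphere of parallel complex structures. In particular, the group of holomorphic isometries of $g_m$ has dimension two, and its identity component is the diagonal torus acting on $\bC^2$.

\subsection{The classification}

\begin{theorem}\label{thm-mr-001}
For a function $u\in\cS_\lambda(\bC^2)$, the following are equivalent:
\begin{enumerate}
\item[(i)] the metric $g$ is complete;
\item[(ii)] $u(z)/\log|z|\to+\infty$ as $|z|\to\infty$;
\item[(iii)] $u=u_m\circ\Phi$, where $m\geq0$, and $\Phi$ is an automorphism of $\bC^2$ that commutes with the rotations \eqref{int-003} and satisfies $|\det d\Phi|=1$.
\end{enumerate}
If the weights are equal, then $\Phi$ is linear.
\end{theorem}
\begin{proof}
Conditions (i) and (ii) are both equivalent to the properness of $x$, by Lemma \ref{lem-cs-001}, Corollary \ref{cor-ge-001} and Theorem \ref{thm-cm-001}. Condition (iii) implies (i), because $g_m$ is complete.

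Assume (i). The form $dz^1\wedge dz^2$ is parallel, so $g$ is hyperk\"ahler. Its energy is finite by Proposition \ref{prop-cf-001}. Theorem \ref{thm-int-001} provides an isometry $\Phi$ from $(\bC^2,g)$ to $(\bC^2,g_m)$, for some $m\geq0$. After composing with an isometry of $g_m$, we can assume that $\Phi$ is holomorphic. It then conjugates the rotations \eqref{int-003} to a one-parameter group of holomorphic isometries of $g_m$, whose only fixed point is $\Phi(0)$.

If $m>0$, this group lies in the diagonal torus. If $m=0$, the same holds after composing $\Phi$ with a translation and a unitary map. In both cases $\Phi(0)=0$, and the differential at the origin shows that the weights of the new group are $\lambda_1,\lambda_2$ in some order. Since $u_m$ is symmetric in the two coordinates, we can arrange that $\Phi$ commutes with the rotations.

Now $u-u_m\circ\Phi$ is invariant and pluriharmonic, and it vanishes at the origin. It is zero by Lemma \ref{lem-cs-003}, and then $|\det d\Phi|=1$ by equation \eqref{int-001}. For equal weights, the identity $\Phi(e^{i\theta}z)=e^{i\theta}\Phi(z)$ leaves only the linear terms in the Taylor series of $\Phi$.
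\end{proof}

\begin{theorem}\label{thm-mr-002}
A complete Ricci-flat K\"ahler metric on $\bC^2$ that is invariant under the rotations \eqref{int-003} is holomorphically isometric to $g_m$ for some $m\geq0$.
\end{theorem}
\begin{proof}
The metric has a global smooth potential $u$. Averaging over the closure of the rotation group, which is a compact torus, we can take $u$ invariant with $u(0)=0$. The function $\log\det(u_{j\bar k})$ is invariant and pluriharmonic, so it is constant by Lemma \ref{lem-cs-003}. A positive multiple of $u$ therefore belongs to $\cS_\lambda(\bC^2)$. The result follows from Theorem \ref{thm-mr-001} and the scaling property in Example \ref{ex-tn}.
\end{proof}

\begin{cor}\label{cor-mr-001}
Let $u$ be a smooth, circularly symmetric, plurisubharmonic solution of equation \eqref{int-001} on $\bC^2$. Assume that one of the following holds as $|z|\to\infty$:
\begin{enumerate}
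\item[(a)] $u/(\log|z|)^2\to+\infty$;
\item[(b)] $u/\log|z|\to+\infty$ and $u=o(|z|^4)$.
\end{enumerate}
Then $u-u(0)$ is a Hermitian quadratic form.
\end{cor}
\begin{proof}
In both cases, Theorem \ref{thm-mr-001} gives $u-u(0)=u_m\circ\Phi$ with $\Phi$ linear. Suppose that $m>0$. By Example \ref{ex-tn}, the function $u$ then grows like $(\log|z|)^2$ on one complex line, and like $|z|^4$ on another. The first line contradicts (a), and the second contradicts (b). Hence $m=0$.
\end{proof}

\end{document}
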